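\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\Rw}{\mathrm R}
\newcommand{\Lw}{\mathrm L}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Pure stationary states in Rindler spacetime with exactly thermal
correlations to any finite order}
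\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a uniformly accelerated observer the Minkowski vacuum is a mixed thermal
state. It has been proposed, in direct-sum quantum field theory, that each
Rindler wedge can instead carry a pure state with Planck occupation numbers.
We prove a much stronger statement within ordinary quantum field theory. For a
free scalar field of any mass in any dimension, and for any $N$, there is a pure,
boost-invariant state on one wedge whose Wightman functions of all orders up to
$N$ are exactly those of the Minkowski vacuum throughout the wedge. It therefore
has the exact Unruh spectrum and a vanishing renormalized stress tensor. The
state is locally normal, and it can be chosen arbitrarily close in norm to the
vacuum on a prescribed compact region and on all boosts of that region. The
result is optimal: purity is lost if all orders are matched, or if the norm
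difference vanishes on a single open set. The states are necessarily
non-Gaussian and have no Hadamard extension across the edge of the wedge. The
proof hides the purity in polynomial sequences of phases, whose zero entropy
produces a superselection rule. The existence theorem extends to the
Schwarzschild exterior and to the static patch of de Sitter spacetime.
\end{abstract}

\maketitle

\section{Introduction}

Hawking found that a black hole radiates thermally \cite{Hawking}, and the work
of Fulling, Unruh, Bisognano and Wichmann showed that a horizon in flat spacetime
has the same effect \cite{Fulling,Unruh,BW}. In both cases the state outside the
horizon is mixed. This raises a question that lies behind the information
problem: how much of the thermal behavior can a \emph{pure} state of the exterior
region retain? Mean occupation numbers alone do not determine the state
\cite{CHM}, so a Planck spectrum does not settle the matter.

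One line of work changes the relation between the two sides of the horizon. It
includes the antipodal identification \cite{SW,tHooft} and the direct-sum quantum
field theory (DQFT) of Kumar and Marto \cite{KM}. The latter assigns to each wedge
of two-dimensional Minkowski spacetime a squeezed state, and concludes that Unruh
radiation can be pure. As we explain in Section~\ref{sec:diff}, such a state has
Planck occupation numbers, but it is not stationary and its two-point function is
not the thermal one. A second line of work rests on typicality
\cite{Page,GLTZ,PSW}. A random pure state of a large system has nearly thermal
correlators, so small corrections to Hawking's correlators are enough for purity
\cite{Raju}. The agreement is approximate, and a random state is not stationary.
For infinite systems, Fannes, Nachtergaele and Werner proved that every
translation-invariant state of a spin chain is a weak$^*$ limit of pure invariant
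states \cite{FNW}. Bratteli, Kishimoto and Robinson obtained weak$^*$
approximations by invariant or almost invariant pure states for other
$C^*$-dynamical systems \cite{BKR}. These two papers are the closest mathematical
predecessors of ours. In the opposite direction, there are uniqueness results for
stationary states that are regular \emph{across} the horizon
\cite{KW,Kay93,GMS}. They do not apply to states defined only outside it.

In this paper we show that, outside the horizon, purity requires no correction at
all to any fixed finite number of correlation functions, and no loss of
stationarity. Theorem~\ref{thm:main} gives a pure, boost-invariant state of the
Rindler wedge whose first $N$ Wightman functions equal those of the Minkowski
vacuum, and which is within $\varepsilon$ of the vacuum in norm on all boosts of
a given compact region. Here $N<\infty$ and $\varepsilon>0$ are arbitrary.
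Theorem~\ref{thm:sharp} shows that neither $N=\infty$ nor $\varepsilon=0$ is
possible. To our knowledge the existence statement is new already for $N=2$.

The proof borrows four ideas: random-phase states from typicality, finitely
independent polynomial sequences \cite{Joffe}, the recovery of a zero-entropy
signal from noise \cite{Furstenberg}, and the category method of ergodic theory
\cite{Parthasarathy}. We combine them so that the correlators and the continuous
symmetry are preserved exactly while the mixedness is removed.

Section~\ref{sec:setup} recalls quantization in the Rindler wedge.
Section~\ref{sec:super} derives the superselection rule that we need.
Section~\ref{sec:band} constructs pure states for one band of Rindler
frequencies, and Section~\ref{sec:main} assembles the bands and treats the other
wedges. Section~\ref{sec:RS} proves optimality, using the Reeh--Schlieder
theorem. Section~\ref{sec:diff} compares the result with standard Unruh radiation
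and with DQFT. Section~\ref{sec:curved} covers Schwarzschild and de Sitter
spacetimes, and Section~\ref{sec:conc} concludes. Appendix~\ref{app} proves an
estimate for bounded regions. We set $\hbar=c=1$ and use the signature
$(-,+,\dots,+)$. Inner products are antilinear in the first argument. Standard
facts about operator algebras can be found in \cite{BR}.

\section{Quantum field theory in Rindler spacetime}
\label{sec:setup}

The right wedge $\Rw=\{z>|t|\}$ of Minkowski spacetime of dimension $d\ge2$ has
the metric
\begin{equation}
 ds^2=e^{2a\xi}(-d\eta^2+d\xi^2)+d\mathbf x_\perp^2 ,
\end{equation}
and the boosts $\Lambda_s$ act by $\eta\mapsto\eta+s$. We consider a free real
scalar field of mass $m\ge0$. For $d=2$ and $m=0$ we avoid the infrared
divergence in the usual way, by taking the two chiral currents as the fields.

We use the following standard description \cite{Fulling,Kay85,CHM}. The Rindler
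one-particle space is $\hh=L^2((0,\infty),d\nu)\otimes\mathfrak m$, with a
separable multiplicity space $\mathfrak m$, and boosts act on it by
$U_s=e^{is\nu}$. There is a real-linear map $K$ from real test functions on $\Rw$
to $\hh$. It respects the field equation, intertwines $\Lambda_s$ with $U_s$, and
has a range whose complex span is dense. The smeared commutator function is
$2\im\ip{KF}{KG}$. The Weyl operators obey
\begin{equation}
 W(f)W(g)=e^{-i\im\ip fg}W(f+g),\qquad W(f)=e^{i\phi(f)},\qquad
 \phi(f)=c(f)+c^\dagger(f).
\end{equation}
We write $\Wc(D)$ for the $C^*$-algebra generated by the $W(f)$ with $f\in D$.
The algebra $\Ac(O)$ of a region $O\subset\Rw$ is generated by the $W(KF)$ with
$\operatorname{supp}F\subset O$, and $\|\cdot\|_O$ is the norm of a functional
restricted to $\Ac(O)$. On $\Ac(\Rw)$ the Minkowski vacuum is the mixed Gaussian
state
\begin{equation}
 \gamma(W(f))=e^{-v(f)/2},\qquad v(f)=\ip f{(1+2n)f},\qquad
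 n(\nu)=\frac1{e^{2\pi\nu/a}-1}.
 \label{gamma}
\end{equation}
Let $\hh_v=\{f:v(f)<\infty\}$, with the norm $v^{1/2}$. The map $K$ is continuous
into $\hh_v$, since the vacuum two-point function is a distribution.

We call a state \emph{thermal to order $p$} if every $\phi(f)$ exists in its GNS
representation and has the same moments of order at most $p$ as a centered
Gaussian variable of variance $v(f)$. If a state is thermal to order $2N$, its
Wightman functions of order at most $N$ exist and equal those of $\gamma$. Indeed,
for finitely many modes, a vector in the domain of the $N$th power of every
quadrature is in the domain of every polynomial of degree at most $N$. The
expectations of these polynomials follow from those of the powers $\phi(f)^r$ by
polarization and the commutation relations.

Three elementary facts will be used repeatedly.

\smallskip
\noindent\textbf{(F1)} \emph{A $U_s$-invariant real subspace $D\subset\hh_v$ whose
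complex span is dense in $\hh$ is dense in $\hh_v$.} Suppose that $g$ is
orthogonal to $D$ for the real part of the inner product of $\hh_v$. For $f\in D$
write $\ip g{U_sf}_v=\int e^{is\nu}d\lambda(\nu)$. The real part vanishes for all
$s$ and $\lambda$ is carried by $(0,\infty)$, so $\lambda=0$. Hence
$\ip gf=\int(1+2n)^{-1}d\lambda=0$, and $g=0$. In particular the range of $K$ is
dense in $\hh_v$.

\smallskip
\noindent\textbf{(F2)} \emph{If a unit vector $\Omega$ satisfies
$\|\phi(f)\Omega\|^2\le b\,v(f)$ for all $f$, then}
\begin{equation}
 \|(W(f)-W(g))\Omega\|\le|\im\ip gf|+\|\phi(f-g)\Omega\|
 \le(\|f\|+\sqrt b)\,v(f-g)^{1/2}.
 \label{cont}
\end{equation}
This follows from the Weyl relations and $|e^{ix}-1|\le|x|$. Thus $f\mapsto W(f)$
is strongly continuous in the GNS representation. A state with this bound, given
on a dense real subspace of $\hh_v$, extends by continuity to $\Wc(\hh_v)$ with
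the same bound and the same von Neumann algebra. Its purity does not depend on
which dense subspace is used.

\smallskip
\noindent\textbf{(F3)} \emph{Let $p$ be even, and let $X_k$ be random variables
any $p$ of which are independent. Suppose that each has centered Gaussian moments
up to order $p$ and that the variances are summable. Then $\sum_kX_k$ converges
in $L^p$ and has centered Gaussian moments up to order $p$, with the summed
variance.} Each term in a power of order at most $p$ of a finite sum involves at
most $p$ variables, so its expectation is the same as for independent Gaussians.
The same computation shows that the partial sums are Cauchy in $L^p$.

\section{Superselection rules from zero entropy}
\label{sec:super}

A state $\omega$ is pure when every positive functional $\sigma\le\omega$ is a
multiple of it. We measure the failure of this property on one observable by
\begin{equation}
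 \Delta_f(\omega)=\max_{0\le\sigma\le\omega}
 \big|\sigma(W(f))-\sigma(1)\,\omega(W(f))\big| .
\end{equation}
The set $\{\omega:\Delta_f(\omega)\ge\delta\}$ is the projection of a weak$^*$
compact set of pairs $(\omega,\sigma)$. Hence
$\{\omega:\Delta_f(\omega)<\delta\}$ is weak$^*$ open.

Suppose that $\omega$ is an average of pure states, labelled by $y$, which give
$W(f)$ nearly the same expectation. This alone does not make $\Delta_f(\omega)$
small, because a quantum mixture has many other decompositions. We now show that
it does when the labels evolve with zero entropy. The labels then behave as
superselection charges.

Let $\bb=\bigoplus_{k\in\mathbb Z}S^k\kk$, where $S$ is unitary and $\kk$ is
finite dimensional. We call the summands \emph{blocks}, and we call a vector
\emph{finite} if it lies in a finite sum of blocks. Let $(Y,\mu)$ be a standard
probability space, and let $T$ be an invertible measure-preserving map of $Y$
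with zero Kolmogorov--Sinai entropy. Consider a strongly continuous Weyl system
over $\bb$ on a separable Hilbert space, generating a von Neumann algebra $\Mc$.
Let $\Dc\cong L^\infty(Y,\mu)$ be a von Neumann algebra on the same space, and
let $\Omega$ be a unit vector that induces $\mu$ on $\Dc$. We assume:
\begin{itemize}
\item[(A)] $(\Mc\cup\Dc)'=\Dc$;
\item[(B)] there is a unitary $\Gamma$ with $\Gamma\Omega=\Omega$,
$\Gamma W(f)\Gamma^*=W(Sf)$, and $\Gamma D\Gamma^*=D\circ T$ for $D\in\Dc$.
\end{itemize}
The expectation at fixed label is the normal map $\EE:\Dc'\to\Dc$ defined by
$\ip\Omega{DX\Omega}=\ip\Omega{D\,\EE(X)\Omega}$ for all $D\in\Dc$.

\begin{lemma}\label{lem:super}
Under these assumptions the state $\omega=\ip\Omega{\,\cdot\,\Omega}$ satisfies
\begin{equation}
 \Delta_f(\omega)\le\big\|\EE(W(f))-\omega(W(f))\big\|_{L^2(\mu)}
 \qquad\text{for all }f\in\bb .
\end{equation}
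\end{lemma}

\begin{proof}
We first show that $\EE(\Mc)\subset\Zc:=\Mc\cap\Dc$. Let $f$ be finite and let
$Q$ be a spectral projection of $\phi(f)$. For large $r$ the projections
$Q_j=\Gamma^{rj}Q\Gamma^{-rj}$ belong to disjoint sets of blocks. They commute
with each other and with $\Dc$. In the vector $\Omega$ they therefore form a
classical two-valued process, which is jointly stationary with $(Y,T^r)$ by (B).

For a finite partition $\mathcal P$ of $Y$, the Pinsker formula for entropy rates
\cite{Glasner} reads
\[
 h(\mathcal P\vee Q)=h(\mathcal P)+H(Q_0\,|\,Q_1,Q_2,\dots;\mathcal P_\infty),
\]
where $\mathcal P_\infty$ is generated by all translates of $\mathcal P$ under
$T^r$. Here $h(\mathcal P)=0$, and the left side is at least
$h(Q)=H(Q_0|Q_1,Q_2,\dots)$. Conditioning cannot increase entropy, so refining
$\mathcal P$ gives
\[
 H(Q_0\,|\,Q_1,Q_2,\dots)=H(Q_0\,|\,Q_1,Q_2,\dots;Y).
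\]
By strict concavity of entropy, the conditional expectation of $Q_0$ given
$Q_1,Q_2,\dots$ and $Y$ is a function of $Q_1,Q_2,\dots$ alone. A Borel version
with values in $[0,1]$ defines an operator $G_r\in\Mc$, with
$\ip\Omega{DG_r\Omega}=\ip\Omega{DQ\Omega}$ for all $D\in\Dc$.

Let $G\in\Mc$ be a weak limit point of $G_r$ as $r\to\infty$. For finite $g$, the
operator $G_r$ commutes with $W(g)$ once $r$ is large. So $G$ commutes with $\Mc$
and with $\Dc$, and (A) gives $G\in\Dc$. Hence $\EE(Q)=G\in\Zc$. By the spectral
theorem $\EE(W(f))\in\Zc$ for finite $f$, and by normality $\EE(\Mc)\subset\Zc$.

Next let $e\in\Mc'$ and $P\in\Dc'$ project onto the closures of $\Mc\Omega$ and
$\Dc\Omega$. For $D\in\Dc$, let $D_0$ be its conditional expectation onto $\Zc$.
Since $\EE(B)\in\Zc$ for $B\in\Mc$, we have
$\ip\Omega{DB\Omega}=\ip\Omega{D_0B\Omega}$, and therefore $eDe=D_0e$. By (A) the
products $DB$ span a $\sigma$-weakly dense subspace of $\Dc'$. It follows that
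$e\Dc'e\subset\Mc e$, and in particular $ePe\in\Mc e$.

A functional $0\le\sigma\le\omega$ has the form $\sigma(B)=\ip{C\Omega}{B\Omega}$
with $C=eCe\in\Mc'$ and $0\le C\le1$. The operator $ePe$ commutes with $C$ and
fixes $\Omega$, so it fixes $C\Omega$. Hence $PC\Omega=C\Omega$, and
\[
 |\sigma(B)|=|\ip{C\Omega}{PB\Omega}|\le\|PB\Omega\|=\|\EE(B)\|_{L^2(\mu)} .
\]
Take $B=W(f)-\omega(W(f))$.
\end{proof}

\section{Pure stationary states in a frequency band}
\label{sec:band}

A \emph{band} is a space $\bb=L^2(I)$, where the interval $I$ has compact closure
in $(0,\infty)$. On $I$ the function $n$ is uniformly continuous, bounded, and
bounded away from zero. Fix an even $p\ge4$. Let $\Sc_p$ be the set of
$U_s$-invariant states of $\Wc(\bb)$ that are thermal to order $p$. It contains
$\gamma$.

\subsection{Reducing the mixedness at fixed correlators}

\begin{proposition}\label{prop:step}
Let $\omega\in\Sc_p$, let $\mathcal F\subset\bb$ be a finite set, and let
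$\delta>0$. There is $\omega'\in\Sc_p$ such that, for all $f\in\mathcal F$,
\[
 |\omega'(W(f))-\omega(W(f))|<\delta,\qquad \Delta_f(\omega')<\delta .
\]
\end{proposition}

\begin{proof}
The construction depends on three integers $\ell_1,\ell_2,\ell_3$, which are
chosen at the end.

\emph{Step 1: blocks.} Divide $I$ into $\ell_1$ equal intervals, and let $n_1$ be
the step function equal to the infimum of $n$ on each. Define
\begin{equation}
 \omega_1(W(f))=\omega\big(W(\sqrt{n_1/n}\,f)\big)\,
 e^{-\ip f{(1-n_1/n)f}/2}.
\end{equation}
This is the state obtained by mixing $\omega$ with the Fock vacuum on a beam
splitter of transmissivity $n_1/n$. It is invariant. In it $\phi(f)$ has centered
Gaussian moments up to order $p$, with variance $v_1(f)=\ip f{(1+2n_1)f}$.

Put $\tau=2\pi\ell_1/|I|$, and let $\mathfrak c_0$ be the span of the indicator
functions of the $\ell_1$ intervals. By Fourier series on each interval, the
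\emph{cells} $\mathfrak c_r=U_{r\tau}\mathfrak c_0$, $r\in\mathbb Z$, are mutually
orthogonal and span $\bb$. Each cell is invariant under $n_1$. We group cells into
\emph{segments} $\mathfrak s_j$, and segments into a block $\kk$:
\begin{equation}
 \mathfrak s_j=\bigoplus_{j\ell_2\le r<(j+1)\ell_2}\mathfrak c_r,\qquad
 \kk=\bigoplus_{0\le j<\ell_3}\mathfrak s_j,\qquad
 \tau_*=\ell_2\ell_3\tau,\qquad S=U_{\tau_*}.
\end{equation}
By the Stone--von Neumann theorem, $\omega_1$ is given on $\mathfrak s_j$ by a
density matrix $\rho_j$. The $\rho_j$ are unitarily equivalent, by invariance. On
the Fock space over $\kk$ put
\[
 \varrho=\bigotimes_{0\le j<\ell_3}\rho_j=\sum_i\lambda_i|i\rangle\langle i| ,
\]
where the $|i\rangle$ form an orthonormal eigenbasis. Since $n_1$ preserves the
segments, (F3) shows that in $\varrho$ each $\phi(f)$, $f\in\kk$, still has
centered Gaussian moments up to order $p$ with variance $v_1(f)$.

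\emph{Step 2: labels.} On the circle $\TT=\mathbb R/\mathbb Z$ with Haar measure,
choose jointly independent random variables $u_i(x)$ and $Z(x)$. The $u_i$ are
uniform phases. The variable $Z$ is a circular complex Gaussian vector in $\kk$
with unit covariance. Let $V(x)$ be the diagonal unitary with entries $u_i(x)$,
and put
\[
 \psi_*=\sum_i\sqrt{\lambda_i}\,|i\rangle,\qquad \psi(x)=V(x)\psi_* .
\]
For a unitary $B$, the function $\ip{\psi(x)}{B\psi(x)}$ has mean
$\operatorname{Tr}\varrho B$ and variance
\begin{equation}
 \sum_{i\ne i'}\lambda_i\lambda_{i'}|B_{ii'}|^2\le\kappa,\qquad
 \kappa=\begin{cases}0&\text{if $\rho_0$ is pure},\\
 \|\rho_0\|^{\ell_3}&\text{otherwise}.\end{cases}
 \label{kappa}
\end{equation}
In both cases $\kappa\to0$ as $\ell_3\to\infty$.

For $\alpha$ uniformly distributed on $\TT^p$, assign to block $k$ the label
\begin{equation}
 x_k(\alpha)=\alpha_0+\alpha_1k+\dots+\alpha_{p-1}k^{p-1}\pmod1 .
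\end{equation}
Any $p$ of these labels are independent and uniform. Indeed, a nonsingular integer
Vandermonde matrix defines a surjective homomorphism of $\TT^p$, and such a map
preserves Haar measure. The map $T$ defined by $x_k(T\alpha)=x_{k+1}(\alpha)$ is
an automorphism of the torus with all eigenvalues equal to $1$. It therefore has
zero entropy \cite{Walters}.

\emph{Step 3: the new state.} Let $\Hc_\infty$ be the infinite tensor product,
over $k\in\mathbb Z$, of copies of the Fock space over $\kk$, with reference
vector $\psi_*$. For finite $f=\sum_kS^kf_k$, with $f_k\in\kk$, define an operator
on $L^2(\TT^p;\Hc_\infty)$ by
\begin{equation}
 W^0(f)(\alpha)=\bigotimes_kV(x_k)^*\,W(f_k)\,V(x_k).
 \label{W0}
\end{equation}
For each $\alpha$ this is an irreducible Weyl system. The constant function
$\Omega^0=\bigotimes_k\psi_*$ is therefore cyclic for the $W^0(f)$ together with
$L^\infty(\TT^p)$. By pairwise independence of the labels, the second moment of
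the field in $\Omega^0$ is $v_1(f)$. By \eqref{cont}, $W^0$ extends to a strongly
continuous Weyl system over $\bb$.

We now restore the missing occupation $n-n_1$. For $f\in\bb$ write
$\sqrt{n-n_1}\,f=\sum_kS^kg_k$, and define
\begin{equation}
 \zeta(f)=2\re\sum_k\ip{Z(x_k)}{g_k},\qquad W^1(f)=e^{i\zeta(f)}W^0(f).
\end{equation}
The series is orthogonal in $L^2(\TT^p)$, and
$\|\zeta(f)\|_2^2=2\ip f{(n-n_1)f}$. Since $\zeta$ is real linear, $W^1$ is again
a strongly continuous Weyl system.

The operator $W^1(tf)$ is the strong limit of $\exp(it\sum_{|k|\le J}X_k)$ as
$J\to\infty$, where
\[
 X_k=V(x_k)^*\phi(f_k)V(x_k)+2\re\ip{Z(x_k)}{g_k}
\]
acts on the $k$th factor. The $X_k$ commute. Given $\alpha$ they are independent in
$\Omega^0$, and the conditional law of $X_k$ depends only on $x_k$. Hence any $p$
of them are independent. Since $Z$ is independent of the phases, the law of $X_k$
is that of $\phi(f_k)$ in $\varrho$, convolved with a centered Gaussian of
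variance $2\|g_k\|^2$. By (F3), the field of $W^1$ has centered Gaussian moments
up to order $p$, with variance
\begin{equation}
 \sum_k\big(v_1(f_k)+2\|g_k\|^2\big)=v_1(f)+2\ip f{(n-n_1)f}=v(f).
 \label{exact}
\end{equation}

Finally we average over the position of the blocks. Let $Y=\TT^p\times[0,\tau_*)$,
with normalized Lebesgue measure $\mu$. On $L^2(Y;\Hc_\infty)$ define
\begin{equation}
 W(f)=\int^\oplus_{[0,\tau_*)}W^1(U_\theta f)\,\frac{d\theta}{\tau_*},
 \qquad \omega'(W(f))=\ip\Omega{W(f)\Omega},
\end{equation}
where $\Omega$ is the constant function $\bigotimes_k\psi_*$. Let $\Dc=L^\infty(Y)$.

Let $\Sigma$ move the $k$th tensor factor to position $k+1$, and put
$(\Gamma\Phi)(\alpha,\theta)=\Sigma\,\Phi(T\alpha,\theta)$. The definitions give
$\Gamma W^1(f)\Gamma^*=W^1(Sf)$ at each $\theta$. Thus (B) holds with the
zero-entropy map $T\times\mathrm{id}$. It also follows that
$\ip{\Omega^0}{W^1(U_\theta f)\Omega^0}$ has period $\tau_*$ in $\theta$, so
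$\omega'$ is invariant under every $U_s$. Together with \eqref{exact} and
$v(U_\theta f)=v(f)$, this gives $\omega'\in\Sc_p$.

To check (A), let $X$ commute with $\Dc$ and with all $W(f)$, and decompose it as
$\int^\oplus X_\theta$. For almost every $\theta$, the operator $X_\theta$ commutes
with $L^\infty(\TT^p)$ and with $W^1(U_\theta f)$ for a countable dense set of $f$.
By continuity it commutes with all $W^1(f)$, and hence with all $W^0(f)$.
Irreducibility of \eqref{W0} gives $X_\theta\in L^\infty(\TT^p)$, so $X\in\Dc$.
Lemma~\ref{lem:super} therefore applies to $\omega'$.

\emph{Step 4: the estimate.} For $j\ell_2\tau\le\theta<(j+1)\ell_2\tau$, let
$f_\theta$ be the projection of $U_\theta f$ onto $\mathfrak s_j$. Put
\[
 q(f)^2=\int_0^{\tau_*}\|U_\theta f-f_\theta\|^2\,\frac{d\theta}{\tau_*}.
\]
This number does not depend on $\ell_3$. It tends to zero as $\ell_2\to\infty$ at
fixed $\ell_1$. To see this, write $\theta=j\ell_2\tau+r\tau+\theta'$ with
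$0\le r<\ell_2$ and $0\le\theta'<\tau$. The integrand is the squared norm of the
part of $U_{\theta'}f$ outside the cells numbered $-r,\dots,\ell_2-1-r$. The set
$\{U_{\theta'}f:0\le\theta'\le\tau\}$ is compact, so this part is uniformly small
when both $r$ and $\ell_2-r$ are large. The remaining values of $r$ form a
vanishing fraction.

Let $C_f=(\|f\|+1)\sup_I(1+2n)^{1/2}$. At fixed $\theta$ we estimate $\EE(W(f))$ in
$L^2(d\alpha)$ by four successive replacements.
\begin{enumerate}
\item Dropping $e^{i\zeta(U_\theta f)}$ costs at most
$\|\zeta(U_\theta f)\|_2=\|\zeta(f)\|_2$.
\item Replacing $W^0(U_\theta f)$ by $W^0(f_\theta)$ costs at most
$C_f\|U_\theta f-f_\theta\|$, by \eqref{cont}.
\item The result is $\ip{\psi(x_0)}{W(f_\theta)\psi(x_0)}$. By \eqref{kappa} it is
within $\sqrt\kappa$ of $\operatorname{Tr}\varrho W(f_\theta)=\omega_1(W(f_\theta))$.
\item By \eqref{cont} again, this is within $C_f\|U_\theta f-f_\theta\|$ of
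$\omega_1(W(U_\theta f))=\omega_1(W(f))$.
\end{enumerate}
Taking the mean square over $\theta$, we obtain
\begin{equation}
 \big\|\EE(W(f))-\omega(W(f))\big\|_{L^2(\mu)}
 \le\sqrt{2\ip f{(n-n_1)f}}+\big|\omega_1(W(f))-\omega(W(f))\big|
 +2C_f\,q(f)+\sqrt\kappa .
 \label{estimate}
\end{equation}
The first two terms depend only on $\ell_1$, and tend to zero as
$\ell_1\to\infty$ because $n_1\to n$ uniformly. Choose $\ell_1$, then $\ell_2$,
then $\ell_3$, so that the right side is less than $\delta$ for all
$f\in\mathcal F$. The mean of $\EE(W(f))$ is $\omega'(W(f))$. Hence
\eqref{estimate} bounds both $|\omega'(W(f))-\omega(W(f))|$ and the standard
deviation of $\EE(W(f))$. By Lemma~\ref{lem:super} the latter bounds
$\Delta_f(\omega')$.
\end{proof}

\subsection{Exact purity}

\begin{proposition}\label{prop:pure}
Let $\Kc_p$ be the weak$^*$ closure of $\Sc_p$. Every state in $\Kc_p$ is invariant
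and thermal to order $p-1$. The states in $\Kc_p$ that are pure on $\Wc(\bb)$ form
a dense $G_\delta$ subset of $\Kc_p$.
\end{proposition}

\begin{proof}
Invariance is a closed condition. For fixed $f$, the laws of $\phi(f)$ in states of
$\Sc_p$ all have the same finite $p$th moment. They are therefore tight, and their
lower powers are uniformly integrable. So a pointwise limit of their
characteristic functions belongs to a probability law with the same moments of
order less than $p$.

Choose a countable dense set $\{f_i\}\subset\bb$. For positive integers $i,r$, the
set $\{\omega\in\Kc_p:\Delta_{f_i}(\omega)<1/r\}$ is open in $\Kc_p$. It is dense
by Proposition~\ref{prop:step}, because the weak$^*$ topology on states is that of
pointwise convergence on Weyl operators. The space $\Kc_p$ is compact Hausdorff, so
by Baire's theorem the intersection of these sets is dense. It contains every pure
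state in $\Kc_p$. Conversely, let $\omega$ lie in the intersection and let
$0\le\sigma\le\omega$. Then $\sigma(W(f))=\sigma(1)\omega(W(f))$ for every $f=f_i$.
Both sides are continuous in $f$ by \eqref{cont}, so $\sigma=\sigma(1)\omega$ and
$\omega$ is pure.
\end{proof}

\section{Thermal radiation and purity in Rindler spacetime}
\label{sec:main}

\subsection{The Right Rindler wedge}

Using the dyadic intervals $(2^r,2^{r+1})$, $r\in\mathbb Z$, and an orthonormal
basis of $\mathfrak m$, we write $\hh=\bigoplus_{j\ge1}\bb_j$ as a sum of bands. To
control all observables of a bounded region at once, we need to know that the
region is sensitive to essentially finitely many modes of each band. The following
lemma is proved in Appendix~\ref{app}. Orthogonal complements are taken for the
inner product of $\hh$ and then intersected with $\hh_v$.

\begin{lemma}\label{lem:local}
Let $\bb$ be a finite sum of bands, let $O$ have compact closure in $\Rw$, and let
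$b,\delta>0$. There is a finite-dimensional complex subspace $\ff\subset\bb$ with
the following property. If $\sigma$ and $\sigma'$ are states of $\Wc(\hh_v)$ in
which every $\phi(f)$ has second moment at most $b\,v(f)$, then
\[
 \|\sigma-\sigma'\|_O\le\delta+\big\|(\sigma-\sigma')|_{\Wc(\ff\oplus\bb^\perp)}\big\| .
\]
\end{lemma}

We call a state \emph{locally normal} if, on each region with compact closure in
$\Rw$, it is given by a density matrix on the Minkowski Fock space.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $m\ge0$, $N\ge2$ and $\varepsilon>0$, and let $O$ be a region with
compact closure in $\Rw$. There is a state $\omega$ of $\Ac(\Rw)$ such that:
\begin{itemize}
\item[(i)] $\omega$ is pure;
\item[(ii)] $\omega$ is invariant under all boosts $\Lambda_s$;
\item[(iii)] the Wightman functions of $\omega$ of order at most $N$ exist and equal
those of the Minkowski vacuum, for all test functions in $\Rw$;
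\item[(iv)] $\omega$ is locally normal, and
$\|\omega-\gamma\|_{\Lambda_sO}<\varepsilon$ for every $s\in\mathbb R$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $p=2N+2$ and $\delta_j=2^{-j-2}\varepsilon$. Choose regions
$O=O_0\subset O_1\subset\cdots$ with compact closure in $\Rw$ that exhaust $\Rw$.
For $j\ge1$, let $\ff_j\subset\bb_j$ be given by Lemma~\ref{lem:local} for $O_j$,
$b=1$ and $\delta_j$.

The states in $\Kc_p$ for the band $\bb_j$ restrict on $\ff_j$ to density matrices
with the same finite mean particle number. These lie in a set that is compact in
trace norm. On such a set, pointwise convergence of characteristic functions is
equivalent to convergence in trace norm. By Proposition~\ref{prop:pure} we can thus
choose a pure state $\omega_j\in\Kc_p$ whose restriction to $\Wc(\ff_j)$ is within
$\delta_j$ of $\gamma$ in norm.

Define $\omega=\bigotimes_j\omega_j$ on the algebraic sum of the bands. It is
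invariant, and it is pure because a product of pure states is pure. Its second
moments are $v(f)$. By (F2) it extends to $\Wc(\hh_v)$, and by (F3) the extension is
thermal to order $2N$. By (F1) and (F2) its restriction to $\Ac(\Rw)$ is still pure.
This proves (i), (ii) and (iii).

For (iv), let $\sigma_J$ be the product of $\omega_1,\dots,\omega_J$ with $\gamma$ on
the remaining bands. Since $\gamma$ is itself a product over bands,
$\sigma_0=\gamma$. The states $\sigma_j$ and $\sigma_{j-1}$ differ only in the $j$th
factor, so Lemma~\ref{lem:local} gives $\|\sigma_j-\sigma_{j-1}\|_{O_j}\le2\delta_j$.
By \eqref{cont}, $\sigma_J\to\omega$ in the weak$^*$ topology. Therefore
\begin{equation}
 \|\omega-\sigma_J\|_{O_J}\le\sum_{j>J}2\delta_j=2^{-J-1}\varepsilon .
 \label{tail}
\end{equation}
The case $J=0$, together with boost invariance of $\omega$ and $\gamma$, gives the
norm bound in (iv).

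Norm limits of normal states are normal. By \eqref{tail} it remains to show that
each $\sigma_J$ is locally normal. Apply Lemma~\ref{lem:local} to
$\bb=\bb_1\oplus\dots\oplus\bb_J$, with $b=\|(1+2n)|_\bb\|$, any region $O'$ with
compact closure, and any $\delta$. Let $\sigma'$ be the product of $\sigma_J$ on $\ff$
with $\gamma$ on $\ff^\perp$. Its second moments are at most $b\,v(f)$, and it agrees
with $\sigma_J$ on $\ff\oplus\bb^\perp$. Hence $\|\sigma_J-\sigma'\|_{O'}\le\delta$.
In the vacuum representation the finitely many modes in $\ff$ generate a type I
factor, and $\sigma'$ arises from $\gamma$ by replacing the state of this factor with
a density matrix. So $\sigma'$ is normal. Letting $\delta\to0$ completes the proof.
\end{proof}

Property (iii) gives the exact Unruh spectrum with no anomalous correlator:
\begin{equation}
 \omega\big(c^\dagger(f)c(g)\big)=\ip g{nf},\qquad \omega\big(c(f)c(g)\big)=0 .
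\end{equation}
The two-point function is Hadamard in $\Rw$, and the renormalized stress tensor,
which depends only on that function, vanishes at every point of $\Rw$. A linearly
coupled detector with smooth compactly supported coupling in $\Rw$ responds as it
does in the Minkowski vacuum through order $N$ in perturbation theory. Property (iv)
is nonperturbative. For any measurement confined to a boost of $O$, the probability
of any outcome differs from its vacuum value by less than $\varepsilon/2$.

\subsection{The Left, Future and Past wedges}

The reflection $\mathcal{PT}:(t,z)\mapsto(-t,-z)$ induces an antilinear isomorphism
$\Theta:\Ac(\Lw)\to\Ac(\Rw)$, where $\Lw$ is the left wedge. Put $\omega_\Rw=\omega$
and $\omega_\Lw(A)=\overline{\omega(\Theta A)}$. The vacuum is invariant under this
reflection, so $\omega_\Lw$ has properties (i)--(iv) in $\Lw$. The pair can be
combined in either of two ways:
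\begin{equation}
 \omega_\Rw\otimes\omega_\Lw\ \text{ on }\ \Ac(\Rw)\otimes\Ac(\Lw),\qquad
 \tfrac12\omega_\Rw\oplus\tfrac12\omega_\Lw\ \text{ on }\ \Ac(\Rw)\oplus\Ac(\Lw).
\end{equation}
The first is the rule of ordinary quantum field theory, and the second is the
direct-sum rule of \cite{KM}. Both states are $\mathcal{PT}$ invariant, and in both
the state seen in each wedge is pure.

For $d=2$ and $m=0$, the model studied in \cite{KM}, all four wedges can be treated
together. Take the two chiralities as the basis of $\mathfrak m$, and put $U=t-z$ and
$V=t+z$. Then $\omega_\Rw\otimes\omega_\Lw$ is a product of four pure invariant states
of the chiral currents, one on each of the half-lines $U<0$, $U>0$, $V<0$ and $V>0$.
The algebra of each wedge is the tensor product of one $U$ half-line algebra and one
$V$ half-line algebra. The vacuum also factorizes between the chiralities. Hence this
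single state has properties (i)--(iii) in each of the Right, Left, Future and Past
wedges.

\section{The Reeh--Schlieder theorem and the limits of purity}
\label{sec:RS}

The Reeh--Schlieder theorem states that $\Ac(O)\Omega_0$ is dense in the Minkowski
Fock space for every nonempty open $O$, where $\Omega_0$ is the vacuum vector
\cite{RS}. We use it to show that $\varepsilon$ cannot be zero in
Theorem~\ref{thm:main}. Parts (a) and (c) below are standard observations, included to
complete the picture.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a state of $\Ac(\Rw)$ with the one- and two-point functions of the
Minkowski vacuum.
\begin{itemize}
\item[(a)] If $\omega$ is Gaussian, or if all its Wightman functions equal those of the
vacuum, then $\omega=\gamma$.
\item[(b)] If $\omega$ is boost invariant and $\|\omega-\gamma\|_O=0$ for one nonempty
open $O\subset\Rw$, then $\omega=\gamma$.
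\item[(c)] If $\omega$ is pure, every extension of it to Minkowski spacetime is a
product state between $\Rw$ and $\Lw$. No extension has a two-point function of
Hadamard form near a point of the edge $t=z=0$.
\end{itemize}
In cases (a) and (b) the state is therefore mixed.
\end{theorem}

\begin{proof}
(a) A Gaussian state is fixed by its one- and two-point functions. A Gaussian
probability law is fixed by its moments. In either case
$\omega(W(f))=e^{-v(f)/2}$.

(b) Let $\pi_0$ be the vacuum representation and $(\pi,\Omega)$ the GNS representation
of $\omega$. Let $B_0(s)$ and $B(s)$ be the unitary groups that implement the boosts and
fix $\Omega_0$ and $\Omega$. The map $J\pi_0(A)\Omega_0=\pi(A)\Omega$, $A\in\Ac(O)$, is
isometric. By the Reeh--Schlieder theorem it extends to the whole Fock space, and
$J\pi_0(A)=\pi(A)J$ for $A\in\Ac(O)$.

Choose a nonempty open $O'$ with $\Lambda_sO'\subset O$ for all small $s$. For these $s$
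we have $JB_0(s)=B(s)J$ on the dense set $\pi_0(\Ac(O'))\Omega_0$. By the group law this
identity holds for all $s$. So $J$ intertwines $W(f)$ for every $f$ in the real span $D$
of the vectors $U_sKF$ with $\operatorname{supp}F\subset O$. Hence $\omega=\gamma$ on
$\Wc(D)$.

Let $\mathfrak g$ be the closed complex span of $D$ in $\hh$. It is $U_s$-invariant, so it
reduces $n$, and $\gamma$ factorizes between $\mathfrak g$ and its complement. If the
complement were nonzero it would contain some $0\ne g\in\hh_v$. Then $\phi(g)\Omega_0$
would be a nonzero vector orthogonal to $\pi_0(\Ac(O))\Omega_0$, which is impossible. Thus
$D$ is dense in $\hh_v$ by (F1), and $\omega=\gamma$ by (F2).

(c) Let $\tilde\omega$ be an extension, and let $X\in\Ac(\Lw)$ with $0\le X\le1$. Since $X$
commutes with $\Ac(\Rw)$, the functional $A\mapsto\tilde\omega(AX)$ on $\Ac(\Rw)$ lies
between $0$ and $\omega$. Purity gives $\tilde\omega(AX)=\omega(A)\tilde\omega(X)$. The
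one-point function vanishes in $\Rw$, so the two-point function of $\tilde\omega$, where it
exists, vanishes on $\Rw\times\Lw$. A Hadamard two-point function is unbounded as a point of
$\Rw$ and a point of $\Lw$ approach the same point of the edge.
\end{proof}

Part (c) explains why Theorem~\ref{thm:main} is consistent with the uniqueness theorems of
\cite{KW,Kay93}. The product $\omega_\Rw\otimes\omega_\Lw$ has the same Wightman functions,
up to order $N$, as the Rindler firewall state $\gamma_\Rw\otimes\gamma_\Lw$ studied in
\cite{Louko,ZM}. That state is mixed, whereas ours is pure.

\section{Differences from Unruh radiation in standard QFT and in DQFT}
\label{sec:diff}

In \cite{KM} each of the two summands of the field is an ordinary free field in its Fock
vacuum. The restriction of that vacuum to a wedge is the mixed state \eqref{gamma},
whatever is done with the other summand. The pure wedge state of \cite{KM} arises when the
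vacuum is rewritten as a squeezed vector that pairs opposite Rindler momenta within one
wedge. Such a rewriting requires an invertible Bogoliubov transformation, and the
transformation from Minkowski modes to the modes of a single wedge is not invertible.

One may still adopt the squeezed state as a definition. It is then a pure Gaussian state
with occupation numbers $n$. Its anomalous correlator between the two modes of frequency
$\nu$ has modulus $\sqrt{n(1+n)}$, and a boost by $s$ rotates its phase by $2\nu s$. So the
state is not stationary, and it differs from the vacuum already in its two-point function.
By Theorem~\ref{thm:sharp}(a), no other pure Gaussian state has the vacuum two-point
function either. The four kinds of wedge state compare as follows.
\begin{center}
\begin{tabular}{lcccc}
\hline
State on $\Rw$ & Pure & Boost invariant & Planck occupations & Vacuum correlators up to order\\
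\hline
Minkowski vacuum & no & yes & yes & all\\
Fulling vacuum & yes & yes & no & $1$\\
Squeezed state of \cite{KM} & yes & no & yes & $1$\\
Theorem~\ref{thm:main} & yes & yes & yes & any chosen $N$\\
\hline
\end{tabular}
\end{center}
The states of Theorem~\ref{thm:main} achieve the combination of purity and thermality that
\cite{KM} aims at, with no change to the rules of quantum theory. They are new states of the
wedge, and the usual description of the Minkowski vacuum is unaffected.

\section{Purity and thermality in curved spacetime}
\label{sec:curved}

The proof of Theorem~\ref{thm:main}, including Appendix~\ref{app}, uses only three
properties of the setting.
\begin{enumerate}
\item The spacetime is static, and its constant-time slices are Cauchy surfaces.
\item The one-particle space of the ground state is $L^2((0,\infty),d\nu)\otimes\mathfrak m$,
with time evolution $e^{is\nu}$.
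\item The reference state has the form \eqref{gamma}, with $n$ continuous and positive on
$(0,\infty)$, and its two-point function is a distribution.
\end{enumerate}
Whenever these hold, so does Theorem~\ref{thm:main}, with boosts replaced by Killing time
translations and the Minkowski vacuum replaced by the reference state.

\subsection{Schwarzschild spacetime}

Consider a Klein--Gordon field with $m\ge0$ outside a four-dimensional Schwarzschild black
hole. In the tortoise coordinate each partial wave is governed by a positive Schr\"odinger
operator whose potential decays exponentially at the horizon. Its spectrum is purely
absolutely continuous and fills $[0,\infty)$, which gives the second property. The
Hartle--Hawking state has the form \eqref{gamma}, with $a$ equal to the surface gravity
\cite{Kay85}. Hence the exterior admits pure stationary states with exactly the
Hartle--Hawking correlators up to order $N$.

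For $m=0$ the same is true of the Unruh state, in which $n$ is Planckian on the modes that
emerge from the past horizon and zero on those that come from past null infinity
\cite{Unruh}. Choose the bands to respect this splitting, and take $\omega_j$ to be the Fock
vacuum on the empty bands. The range of $K$ is still dense, because the new norm $v^{1/2}$ is
weaker than the Hartle--Hawking one. The rest of the proof is unchanged. So a pure stationary
state of the exterior can carry exactly the Hawking flux. We impose no regularity on the
horizon, and hence do not meet the hypotheses of the uniqueness argument in \cite{GMS}.

\subsection{De Sitter spacetime}

For a minimally coupled field with $m>0$ in the four-dimensional static patch, the radial
operators are again positive, with potentials that decay exponentially at the horizon. The
Bunch--Davies state restricts to \eqref{gamma}, with $a$ equal to the Hubble rate
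\cite{GH,Higuchi}. The patch therefore admits pure stationary states whose correlators up to
order $N$ are exactly those of the Bunch--Davies state. Their renormalized stress tensor is the
de Sitter invariant one.

\section{Conclusions and outlook}
\label{sec:conc}

We have shown that a free field outside a horizon can be in a pure stationary state while any
prescribed finite number of its correlation functions are exactly thermal. Stationarity, the
spectrum, the stress tensor and the response of detectors to a fixed perturbative order thus do
not imply that Unruh or Hawking radiation is mixed. In the Rindler wedge, mixedness does follow
from Gaussianity, from thermality at all orders, from stationarity with exact agreement on an
open set, or from Hadamard regularity at the edge. In each case the thermal one- and two-point
functions are assumed.

The result has three limitations. The last step of the construction uses Baire's theorem, so we
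have no closed formula for the states, and we make no claim about their Wightman functions
beyond the chosen order. We have treated only free scalar fields on fixed backgrounds. Finally,
we have not shown that gravitational collapse or any other process prepares these states. Whether
a dynamical mechanism can produce correlations of this kind, and whether an analogue exists for
interacting fields, remain open.

\appendix

\section{Frequency bands seen from a bounded region}
\label{app}

Here we prove Lemma~\ref{lem:local}. Both $\nu$ and $n$ are bounded on $\bb$.

\emph{Step 1: localizing a band.} We construct a trace-class real-linear map
$e\mapsto\tilde e$ from $\bb$ to $\hh_v$ such that
\begin{equation}
 \im\ip{\tilde e}{KF}=\im\ip e{KF}\qquad\text{whenever }\operatorname{supp}F\subset O .
 \label{tilde}
\end{equation}
The distribution $w_e(F)=2\im\ip e{KF}$ solves the field equation. By continuity of $K$, on any
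region with compact closure it has a Sobolev norm $H^{-s_0}$ bounded by a constant times $\|e\|$,
with $s_0$ independent of $e$. The same is true of each time derivative
$\partial_\eta^rw_e=\pm w_{(i\nu)^re}$. The field equation has the form $\partial_\eta^2w=Aw$,
where $A$ is a time-independent spatial operator and $\partial_\eta^2+A$ is elliptic. In the wedge
$A=\partial_\xi^2+e^{2a\xi}(\nabla_\perp^2-m^2)$. Since
\[
 (\partial_\eta^2+A)^rw_e=2^r\,\partial_\eta^{2r}w_e ,
\]
interior elliptic regularity shows that $e\mapsto w_e$ is continuous into $H^s_{\rm loc}$ for every
$s$.

Let $\chi(\eta)$ be smooth, equal to $0$ for $\eta\le0$ and to $1$ for $\eta\ge1$. The points with
$0\le\eta\le1$ that are causally related to $\overline O$ form a compact set. Let $\beta$ be a test
function equal to $1$ near this set, and put
\[
 F_e=\beta\,(\Box-m^2)(\chi w_e).
\]
Every smooth solution satisfies $w=\pm E(\Box-m^2)(\chi w)$, where $E$ is the causal propagator and
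the sign depends only on conventions \cite{Dimock}. The cutoff $\beta$ does not affect this identity
in $O$. Hence $\tilde e=\pm KF_e$, with the appropriate fixed sign, satisfies \eqref{tilde}.

The functions $F_e$ have support in a fixed compact set, and $e\mapsto F_e$ is bounded into every
$H^s$. On such functions $K$ is bounded from some $H^{s_1}$ to $\hh_v$. On a compact set the embedding
$H^s\subset H^{s_1}$ is trace class for $s>s_1+d$. So $e\mapsto\tilde e$ is trace class.

For a chiral current, $KF$ is proportional to $\sqrt\nu\,\widehat F(\nu)$ on $\nu>0$, and the
commutator is proportional to $\int FG'$. In that case let $w_e$ be the real band-limited function on
the null line to which this formula assigns $e$. Put $\tilde e=K(\beta w_e)$, where $\beta=1$ near the
projection of $\overline O$ to the line. Then \eqref{tilde} holds because the commutator is local, and
the trace-class property follows as before.

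\emph{Step 2: choosing $\ff$.} Let $\Pi$ be the projection onto $\bb\ominus\ff$. As $\ff$ increases to
$\bb$, the trace norm of the map in Step 1, restricted to $\Pi\bb$, tends to zero. Given $\delta'>0$,
we can therefore choose $\ff$ and a real orthonormal basis $(e_l)$ of $\Pi\bb$, consisting of singular
vectors, with
\begin{equation}
 \sum_lv(\tilde e_l)^{1/2}\le\delta' .
 \label{small}
\end{equation}

\emph{Step 3: exchanging the remaining modes.} Adjoin an auxiliary copy of $\Pi\bb$ in its Fock vacuum,
with field $\phi'$. Define the unitary group
\[
 R_s(f\oplus g)=\big((1-\Pi)f+\cos s\;\Pi f-\sin s\;g\big)\oplus\big(\sin s\;\Pi f+\cos s\;g\big),
\]
and the states $\sigma^s(W(f\oplus g))=(\sigma\otimes\mathrm{vac})\big(W(R_s(f\oplus g))\big)$, with GNS
vectors $\Omega_s$. Since $n$ is bounded on $\bb$, there is a constant $C$, depending only on $\bb$ and
$b$, such that
\begin{equation}
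 \|\phi(f)\Omega_s\|\le C\,v(f)^{1/2},\qquad\|\phi'(g)\Omega_s\|\le C\|g\| .
 \label{var}
\end{equation}
We have $R_t(f\oplus0)=f\oplus t\,\Pi f+O(t^2)$. By \eqref{cont} the remainder does not contribute to
the derivative, and so
\[
 \frac d{ds}\,\sigma^s(W(f))=i\,\ip{\phi'(\Pi f)\Omega_s}{W(f)\Omega_s}.
\]
Now let $f=KF$ with $\operatorname{supp}F\subset O$. Expanding in the real orthonormal basis $(ie_l)$ and
using \eqref{tilde} gives $\Pi f=\sum_l\im\ip{\tilde e_l}f\,ie_l$. We also have
$W(f)^*\phi(\tilde e_l)W(f)=\phi(\tilde e_l)-2\im\ip{\tilde e_l}f$, and $\phi'$ commutes with the original
field. For $X=W(f)$ it follows that
\[
 \frac d{ds}\,\sigma^s(X)=-\frac i2\sum_l\Big[
 \ip{\phi(\tilde e_l)\Omega_s}{X\phi'(ie_l)\Omega_s}
 -\ip{\phi'(ie_l)\Omega_s}{X\phi(\tilde e_l)\Omega_s}\Big].
\]
By linearity this holds for every finite combination $X$ of such Weyl operators, and these are dense in
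$\Ac(O)$. By \eqref{small} and \eqref{var}, the right side has modulus at most $C^2\delta'\|X\|$.
Integrating from $0$ to $\pi/2$ gives
\[
 \|\sigma-\sigma^{\pi/2}\|_O\le\tfrac\pi2\,C^2\delta' .
\]
On the original field, $\sigma^{\pi/2}$ is the product of $\sigma$ on $\ff\oplus\bb^\perp$ with the Fock
vacuum on $\Pi\bb$. The same statements hold for $\sigma'$. The triangle inequality, with
$\delta'=\delta/(\pi C^2)$, proves Lemma~\ref{lem:local}. \qed

\end{document}
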